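\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{nfo}[theorem]{New-from-old Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{note}[theorem]{Note}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\A}{{\mathbf A}}
\newcommand{\MB}{{\mathbf M}}
\newcommand{\pb}{{\mathbf p}}
\newcommand{\qb}{{\mathbf q}}
\newcommand{\rb}{{\mathbf r}}
\newcommand{\MT}{{\mathbb M}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\CA}{{\mathscr A}}
\newcommand{\CX}{{\mathscr X}}
\newcommand{\CY}{{\mathscr Y}}
\newcommand{\T}{{\mathscr T}}
\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\graph}[1]{\operatorname{graph}(#1)}
\newcommand{\ThuH}[1]{\operatorname{Th}_{\mathrm{uH}}(#1)}
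\newcommand{\conj}{\mathbin{\&}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{New-from-old full dualities via pointwise computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The New-from-old Theorem of Davey, Pitkethly and Willard transfers a full
duality from one alter ego of a finite algebra to another. We give a short,
self-contained proof of the whole theorem, including the transfer of
standardness. We represent each Boolean model of the universal Horn theory of
an alter ego as a set of functions, without asking the representation to be
continuous. The translations between languages in the original proof then
reduce to checking that certain functions belong to this set, and no inverse
transfer functor is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the New-from-old Theorem of Davey,
Pitkethly and Willard~\cite[Theorem~8.1]{DPW:new}, with its hypotheses and
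conclusions unchanged. We begin by recalling what the theorem says and how it
was first proved, and then explain what is different here.

Section~\ref{sec:prelim} contains the duality theory that we use.
Section~\ref{sec:example} shows the method at work on a small example, and
Section~\ref{sec:logic} supplies one lemma from universal Horn logic. The
transfer is carried out in Section~\ref{sec:transfer}, and the theorem is
deduced in Section~\ref{sec:theorem}.

\subsection*{The setting}

In the theory of natural dualities (see Clark and Davey~\cite{CD}), a finite
algebra~$\MB$ is paired with an \emph{alter ego}~$\MT$, a discrete topological
structure on the same set. Taking morphisms into $\MB$ and into~$\MT$ gives a
dual adjunction between the quasivariety generated by~$\MB$ and the topological
quasivariety generated by~$\MT$. The alter ego \emph{fully dualises}~$\MB$ when
this adjunction is a dual equivalence. It is \emph{standard} when its
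topological quasivariety is described, among Boolean structures, by universal
Horn sentences.

One algebra can be fully dualised by essentially different alter egos. This was
discovered at the finite level by Davey, Haviar and Willard~\cite{DHW}, and at
the infinite level by Clark, Davey and Willard~\cite{CDW}. The New-from-old
Theorem accounts for both examples. It concerns two alter egos $\MT_1$
and~$\MT_2$ satisfying three conditions, called (hm), (op) and~(ax), and it has
two conclusions:
\begin{itemize}
\item full duality at the finite level passes from $\MT_1$ to~$\MT_2$;
\item full duality together with standardness passes from $\MT_1$ to~$\MT_2$.
\end{itemize}

\subsection*{The original proof}

The proof in~\cite{DPW:new}, which is the only earlier proof known to us, is
syntactic. A Boolean model $\X$ of the universal Horn theory of~$\MT_2$ is
expanded, by primitive-positive definitions, to the signature of all compatible
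relations and partial operations, and is then reduced to a structure $\X'$ in
the signature of~$\MT_1$. The axioms of $\MT_1$ are verified in $\X'$ by
translating them into the language of~$\MT_2$. A second functor is built in the
opposite direction, and further translations show that the two functors are
mutually inverse. This takes the thirteen lemmas
of~\cite[Sections~5--7]{DPW:new}. It also relies on three results
from~\cite{DPW:lattice}: characterisations of duality and of full duality at the
finite level, and a lifting result for dualities.

\subsection*{Our proof}

We keep the structure~$\X'$, but handle it differently in two ways.

\subsubsection*{A discontinuous representation}

We cannot assume that $\X$ is a closed substructure of a power of~$\MT_2$, since
standardness is one of the things to be proved. However, $\X$ does embed into a
power $(\MT_2)^S$ if the topology is ignored. Every compatible relation and
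partial operation acts pointwise on~$M^S$, whichever signature it belongs to.
The axioms of $\MT_1$ are already true in~$M^S$, and so it only remains to check
that certain elements of $M^S$ lie in~$X$ (Lemma~\ref{lem:model}).

\subsubsection*{One isomorphism for both signatures}

The old full duality gives an isomorphism from $\X'$ to the $\MT_1$-dual of some
algebra~$\A$. We show that the same map is an isomorphism from $\X$ to the
$\MT_2$-dual of~$\A$ (Lemma~\ref{lem:iso}). This yields fullness and
standardness together.

\medskip

As a result, we need neither the translation of sentences, nor the procedure
for purifying them, nor the reverse functor, nor the characterisation of
finite-level full duality. The proof consists of three short lemmas about~$\X'$
and two known elementary lemmas (\ref{lem:finite} and~\ref{lem:embed}), which we
also prove.

\subsubsection*{Sources}

The structure $\X'$ and the argument that its relations are closed are
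from~\cite[Sections~6--7]{DPW:new}. A pointwise description of $\X'$ is noted
in~\cite[Remark~4.2]{DPW:new} for finite structures in one example, but is not
used in the general proof there. Our description is a tuple-by-tuple form of
closure under compatible partial operations, a notion familiar from the theory
of strong dualities~\cite[Chapter~3]{CD}. The relations $\widehat r$ used below
go back to the work on entailment by Davey, Haviar and Priestley~\cite{DHP} and
by Z\'adori~\cite{Z}.

\section{Preliminaries: Dualities}\label{sec:prelim}

We follow the conventions of~\cite{DPW:new}. Throughout, $\MB$ is a finite
algebra and $\CA := \mathsf{ISP}(\MB)$. Algebras are non-empty, structures may
be empty, and arity~$0$ is allowed.

A \emph{compatible relation} is the universe $r$ of a subalgebra $\rb$ of some
finite power~$\MB^n$. A \emph{compatible partial operation} is a homomorphism
$h\colon \rb\to\MB$ defined on such a subalgebra. Its domain $\dom h$ and its
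graph $\graph h$ are then compatible relations. An \emph{alter ego}
$\MT = \langle M; H, R, \T\rangle$ consists of a set $H$ of compatible partial
operations (some of which may be total), a set $R$ of compatible relations, and
the discrete topology~$\T$.

A \emph{Boolean structure} of signature $(H,R)$ is a Boolean space on which the
members of $R$ are interpreted as closed relations, and the members of $H$ as
continuous partial operations with closed domains. A map between structures is
\emph{structure-preserving} if it preserves the relations and the graphs of the
partial operations. It is a \emph{morphism} if it is also continuous. An
\emph{induced substructure} is a subset that is closed under the partial
operations, with the restricted structure. We write $\CX$ for the class of
Boolean structures isomorphic to a closed induced substructure of~$\MT^S$, for
some non-empty set~$S$.

For $\A\in\CA$, the homomorphisms $\A\to\MB$ form a closed induced substructure
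$D(\A)$ of~$\MT^A$. For $\X\in\CX$, the morphisms $\X\to\MT$ form a subalgebra
$E(\X)$ of~$\MB^X$. Both $D$ and $E$ act on morphisms by composition.
Evaluation gives natural embeddings $\eta_\A\colon\A\to ED(\A)$ and
$\varepsilon_\X\colon\X\to DE(\X)$, and directly from the definitions we have
\begin{equation}\label{eq:triangle}
D(\eta_\A)\circ\varepsilon_{D(\A)} = \mathrm{id}_{D(\A)}.
\end{equation}
The alter ego \emph{dualises} $\MB$ if every $\eta_\A$ is an isomorphism, and
\emph{fully dualises} $\MB$ if every $\varepsilon_\X$ is an isomorphism as well.
The words \emph{at the finite level} restrict these requirements to finite $\A$
and~$\X$.

\begin{notation}
We regard a tuple $\vec x = (x_1,\dots,x_n)$ of elements of $M^S$ as a map
$\vec x\colon S\to M^n$. An $n$-ary relation $r$ on $M$ \emph{holds at}~$\vec x$
if $\vec x(s)\in r$, for all $s\in S$. In that case, a map $g\colon r\to M^k$
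can be applied pointwise, giving a $k$-tuple $g\circ\vec x$ of elements
of~$M^S$. For a map $u$ defined on a subset of~$M^S$, we write $u(\vec x)$ for
$(u(x_1),\dots,u(x_n))$.
\end{notation}

\begin{note}\label{note:atomic}
An atomic formula can be true only where all its terms are defined. Thus
$h(\vec v)=h(\vec v)$ says that $\vec v$ is in the domain of~$h$. Induction on
terms gives the following three facts.
\begin{enumerate}
\item Structure-preserving maps preserve the truth of atomic formul\ae.
\item In an induced substructure of~$\MT^S$, an atomic formula is true at
$\vec x$ if and only if it is true in $\MT$ at every~$\vec x(s)$.
\item In a Boolean structure, an atomic formula defines a closed relation.
\end{enumerate}
\end{note}

\begin{definition}[{see \cite[Section~3]{DPW:new}}]
Let $r$ be a compatible relation.
\begin{itemize}
\item $r$ is \emph{hom-minimal} if the coordinate projections $\pi_i$ are the
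only homomorphisms $\rb\to\MB$.
\item $r$ is \emph{conjunct-atomic definable} from $\MT$ if it is the solution
set in $\MT$ of a finite conjunction of atomic formul\ae.
\item $\MT$ is \emph{operationally rich} at $r$ if each homomorphism
$\rb\to\MB$ is the restriction of a (partial) term function of~$\MT$.
\end{itemize}
\end{definition}

Part~(1) of the next lemma is one direction of~\cite[4.1]{DPW:lattice}.
Part~(2) is the argument behind the Test Algebra Lemma of Davey and
Priestley~\cite[2.3]{DP}; see also~\cite[8.1.3]{CD}. It matters here, as it does
in the study of natural extensions~\cite{DGHP}, that this argument makes no use
of continuity.

\begin{lemma}\label{lem:finite}
Let $\MT$ be an alter ego of\/~$\MB$.
\begin{enumerate}
\item If all hom-minimal relations are conjunct-atomic definable from~$\MT$,
then $\MT$ dualises $\MB$ at the finite level.
\item Assume that $\MT$ dualises $\MB$ at the finite level. Let $\A\in\CA$ and
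let $u\colon D(\A)\to\MT$ be structure-preserving, but not necessarily
continuous. If a compatible relation $r$ holds at a tuple $\vec x$ from~$D(\A)$,
then $u(\vec x)\in r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $\A\in\CA$ be finite, and let $\vec x=(x_1,\dots,x_n)$ list~$D(\A)$.
The image $r$ of $\vec x\colon\A\to\MB^n$ is hom-minimal: for each homomorphism
$f\colon\rb\to\MB$, the composite $f\circ\vec x$ is some~$x_i$, and then
$f=\pi_i$. So $r$ is conjunct-atomic definable, and it holds at~$\vec x$. By
Note~\ref{note:atomic}, each morphism $u\colon D(\A)\to\MT$ satisfies
$u(\vec x)\in r$. Hence $u(\vec x)=\vec x(a)$ for some $a\in A$, that is,
$u=\eta_\A(a)$.

(2): The tuple $\vec x$ is a homomorphism $\A\to\rb$. The map
$u\circ D(\vec x)\colon D(\rb)\to\MT$ is structure-preserving and has finite
domain, so it is a morphism. It is therefore evaluation at some $\vec a\in r$.
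Applying it to $\pi_i$ gives $u(x_i)=a_i$, for each~$i$.
\end{proof}

\section{Motivating example}\label{sec:example}

We look at the example of~\cite[Section~4]{DPW:new} from the pointwise point of
view. Nothing later depends on this section.

Let $\MB$ be the bounded lattice $0<a<1$. Let $f$ and $g$ be its endomorphisms
with $f(a)=0$ and $g(a)=1$, and define two binary compatible partial operations
by
\begin{align*}
\sigma&\colon\quad 00\mapsto 0,\quad 01\mapsto a,\quad 11\mapsto 1,\\
h&\colon\quad 00\mapsto 0,\quad 0a\mapsto a,\quad a1\mapsto a,\quad 11\mapsto 1.
\end{align*}
The old alter ego is $\MT_1=\langle M;f,g,\sigma,\T\rangle$ and the new one is
$\MT_2=\langle M;f,g,h,\T\rangle$.

An induced substructure $\X$ of $(\MT_2)^S$ need not be closed under~$\sigma$,
as the subset $\{0,1\}$ of $M$ shows. So we form $\X'$ by keeping $f$ and~$g$,
and allowing $\sigma$ just at those pairs from $X$ where its pointwise value is
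defined and lies in~$X$. The axioms of $\MT_1$ that this could spoil are those
asserting that $\sigma$ is defined somewhere, such as
\[
\forall uvwxy\,\bigl[\bigl(\sigma(u,v)=x \conj \sigma(v,w)=y\bigr)
 \to \sigma(u,w)=\sigma(u,w)\bigr].
\]
Suppose that $u,v,w,x,y\in X$ satisfy the premise. Then $\sigma(u,w)$ exists
in~$M^S$, and the only question is whether it belongs to~$X$. At each
coordinate, $(u,v,w)$ is one of $000$, $001$, $011$ and~$111$. In all four cases
$\sigma(u,w)=h(x,y)$, and $X$ is closed under~$h$.

In general, condition~(ax) will provide the term functions that play the part
of~$h$.

\section{Background uH-logic}\label{sec:logic}

A \emph{uH-sentence} (universal Horn sentence) has the form
\begin{equation}\label{eq:uH}
\forall\vec v\,\bigl[(\alpha_1\conj\dotsb\conj\alpha_\nu)\to\gamma\bigr],
\end{equation}
where $\nu\geqslant 0$, the $\alpha_j$ are atomic, and $\gamma$ is atomic
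or~$\bot$. For an alter ego $\MT=\langle M;H,R,\T\rangle$, let $\ThuH\MT$ be the
set of uH-sentences true in~$\MT$. A \emph{basis} for $\ThuH\MT$ is a subset
having the same models. Here, as in~\cite{DPW:new}, the empty structure is
admitted and no operation symbol is presumed to be total.

Let $\CY$ be the class of Boolean structures that satisfy $\ThuH\MT$. Then
$\CX\subseteq\CY$, by Note~\ref{note:atomic}(2). The alter ego is
\emph{standard} if $\CX=\CY$; see Clark, Davey, Haviar, Pitkethly and
Talukder~\cite{CDHPT}.

\begin{definition}[{\cite[5.1]{DPW:new}}]\label{def:pure}
The sentence~\eqref{eq:uH} is \emph{pure} if it has the following shape, where
$\vec v_0,\dots,\vec v_\nu$ are tuples of variables from~$\vec v$, possibly with
repetitions.
\begin{enumerate}
\item Each $\alpha_j$ is $r(\vec w)$ or $h(\vec w)=w'$, with $r\in R$, $h\in H$
and $\vec w,w'$ variables. So $\alpha_j$ says that $\vec v_j$ lies in a relation
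$r_j\in R\cup\graph H$.
\item The conclusion $\gamma$ is $\bot$, or an equality of two variables, or one
of $r(\vec v_0)$ and $h(\vec v_0)=h(\vec v_0)$, with $r\in R$ and $h\in H$. In
the last two cases, $\gamma$ says that $\vec v_0$ lies in a relation
$r_0\in R\cup\dom H$.
\end{enumerate}
When values $\vec a$ are assigned to~$\vec v$, we write $\vec a_j$ for the
resulting values of~$\vec v_j$.
\end{definition}

The following lemma is a form of Mal'cev's classical description of universal
Horn classes~\cite{M}; see~\cite{CDHPT} for the setting with partial operations.

\begin{lemma}\label{lem:embed}
Let $\X\in\CY$. If topologies are ignored, then $\X$ is isomorphic to an induced
substructure of\/~$\MT^S$, for some non-empty set~$S$. If\/ $\X$ is finite, then
$\X\in\CX$.
\end{lemma}

\begin{proof}
Let $S\subseteq M^X$ be the set of all structure-preserving maps $\X\to\MT$.
Use the elements of $X$ as variables, each naming itself, and let $\Delta$ be
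the set of atomic formul\ae\ true in~$\X$. Let $\gamma$ be $\bot$ or an atomic
formula outside~$\Delta$.

For all $\alpha_1,\dots,\alpha_\nu\in\Delta$, the sentence~\eqref{eq:uH} fails
in~$\X$, and hence in~$\MT$. So the assignments $s\in M^X$ that satisfy
$\alpha_1,\dots,\alpha_\nu$ but not $\gamma$ form a non-empty closed set. As
$M^X$ is compact, some $s$ satisfies all of $\Delta$ but not~$\gamma$. This $s$
belongs to~$S$.

Taking $\gamma=\bot$ shows that $S\ne\varnothing$. The other choices of $\gamma$
show that the structure-preserving map $\X\to\MT^S$, given by
$x\mapsto(s(x))_{s\in S}$, reflects all atomic formul\ae. Thus it is injective
and reflects the relations and the domains of the partial operations. So it is
an isomorphism onto an induced substructure. If $X$ is finite, then so is~$S$,
and both topologies are discrete.
\end{proof}

\section{Proof of the New-from-old Theorem: The transferred structure}
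\label{sec:transfer}

Let $\MT_i=\langle M;H_i,R_i,\T\rangle$, for $i\in\{1,2\}$, be alter egos
of~$\MB$, with associated classes $\CX_i\subseteq\CY_i$ and functors $D_i$
and~$E_i$. Note that $D_1(\A)$ and $D_2(\A)$ have the same underlying space.

\begin{notation}
For each compatible relation~$r$, let $\vec f_r=(f_1,\dots,f_m)\colon r\to M^m$
list all the homomorphisms $\rb\to\MB$, and put
\[
\widehat r:=\bigl\{\,(\vec a,\vec f_r(\vec a))\bigm|\vec a\in r\,\bigr\}.
\]
The compatible relation $\widehat r$ is hom-minimal, since
$\vec a\mapsto(\vec a,\vec f_r(\vec a))$ is an isomorphism
$\rb\to\widehat\rb$ that turns each $f_i$ into a projection. For a pure
uH-sentence $\phi$ in the language of~$\MT_1$, written as in
Definition~\ref{def:pure}, put
\[
p_\phi:=\bigl\{\,\bigl(\vec a,\vec f_{r_1}(\vec a_1),\dots,
 \vec f_{r_\nu}(\vec a_\nu)\bigr)\bigm|
 \vec a\text{ satisfies the premise of $\phi$ in }\MT_1\,\bigr\}.
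\]
This relation is either empty or compatible.
\end{notation}

\begin{assumptions}\label{ass}
Let $\Sigma_1$ be a basis for $\ThuH{\MT_1}$ consisting of pure sentences. For
the rest of this section, we assume the following.
\begin{enumerate}
\item[(hm)] All hom-minimal relations are conjunct-atomic definable
from~$\MT_2$.
\item[(op)] If $r\in R_2\cup\dom{H_2}$, then $\MT_2$ is operationally rich
at~$r$.
\item[(ax)] If the conclusion of $\phi\in\Sigma_1$ uses a symbol outside
$H_2\cup R_2$, then $\MT_2$ is operationally rich at~$p_\phi$. (Nothing is
required when $p_\phi$ is empty.)
\end{enumerate}
\end{assumptions}

These are Assumptions~6.1 and~7.5 of~\cite{DPW:new}. There, $p_\phi$ is written
as $\mathrm{pr}_{\MT_2}(\phi^\natural)$. It is introduced as the solution set
of a conjunction of formul\ae\ expressing
$(\vec v_j,\vec w_j)\in\widehat r_j$, with the $\vec w_j$ disjoint tuples of new
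variables, and this is the set displayed above.

Now fix $\X\in\CY_2$. Using Lemma~\ref{lem:embed}, we identify $\X$, apart from
its topology, with an induced substructure of $(\MT_2)^S$, where
$S\ne\varnothing$. \emph{The set $X$ keeps its given Boolean topology.} The
product topology on $M^S$ will never be used.

\begin{definition}
For each $n$-ary compatible relation~$r$, let $X[r]$ be the set of all
$\vec x\in X^n$ such that $r$ holds at $\vec x$ and $f\circ\vec x\in X$, for
every homomorphism $f\colon\rb\to\MB$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $r$ and $q$ be compatible relations, with $r$ of arity~$n$.
\begin{enumerate}
\item If $\vec x\in X[r]$ and $g\colon\rb\to\qb$ is a homomorphism, then
$g\circ\vec x\in X[q]$.
\item If $r$ holds at $\vec x\in X^n$ and $\MT_2$ is operationally rich at~$r$,
then $\vec x\in X[r]$.
\item The set $X[r]$ is closed in~$X^n$.
\end{enumerate}
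\end{lemma}

\begin{proof}
(1): Clearly $q$ holds at $g\circ\vec x$. For each homomorphism
$f\colon\qb\to\MB$, we have $(f\circ g)\circ\vec x\in X$, because
$\vec x\in X[r]$. Taking $f$ to be a projection shows in particular that the
entries of $g\circ\vec x$ lie in~$X$.

(2): The set $X$ is closed under the pointwise term functions of~$\MT_2$.

(3): By~(hm) and Note~\ref{note:atomic}, the tuples from $X$ at which
$\widehat r$ holds form a closed, and hence compact, set. Its projection onto
the first $n$ coordinates is~$X[r]$.
\end{proof}

Let $h$ be a compatible partial operation. Applying part~(1) to the natural
isomorphisms between $\dom h$ and $\graph h$, in both directions, gives
\begin{equation}\label{eq:graph}
X[\graph h]=\bigl\{\,(\vec x,h\circ\vec x)\bigm|\vec x\in X[\dom h]\,\bigr\}.
\end{equation}

\begin{definition}
Let $\X'$ be the structure of signature $(H_1,R_1)$ on the space~$X$ in which
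each $r\in R_1$ is interpreted as~$X[r]$, and each $h\in H_1$ as the map
$\vec x\mapsto h\circ\vec x$ with domain $X[\dom h]$.
\end{definition}

By~\eqref{eq:graph}, every $r\in R_1\cup\dom{H_1}\cup\graph{H_1}$ is interpreted
in $\X'$ as~$X[r]$. These sets are closed, and a map with closed graph into a
compact space is continuous. So $\X'$ is a Boolean structure.

\begin{lemma}\label{lem:model}
The structure $\X'$ belongs to~$\CY_1$.
\end{lemma}

\begin{proof}
Let $\phi\in\Sigma_1$, written as in Definition~\ref{def:pure}, and let $\vec x$
satisfy its premise in~$\X'$. This means that $\vec x_j\in X[r_j]$, for
$1\leqslant j\leqslant\nu$. For each $s\in S$, the tuple $\vec x(s)$ then
satisfies the premise in~$\MT_1$, and hence also the conclusion. As
$S\ne\varnothing$, the conclusion is not~$\bot$. If it is an equality of
variables, then it is true at~$\vec x$. In the remaining case, we know that
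$r_0$ holds at~$\vec x_0$, and we must show that $\vec x_0\in X[r_0]$.

If the conclusion is in the language of~$\MT_2$, then
$r_0\in R_2\cup\dom{H_2}$, and we use~(op) and Lemma~\ref{lem:basic}(2).
Otherwise, consider
\[
\vec y:=\bigl(\vec x,\ \vec f_{r_1}\circ\vec x_1,\ \dots,\
 \vec f_{r_\nu}\circ\vec x_\nu\bigr).
\]
The entries of $\vec y$ lie in~$X$, since $\vec x_j\in X[r_j]$, and $p_\phi$
holds at~$\vec y$. So $\vec y\in X[p_\phi]$, by~(ax) and
Lemma~\ref{lem:basic}(2). Since $\MT_1\models\phi$, selecting the coordinates
that correspond to $\vec v_0$ is a homomorphism $\pb_\phi\to\rb_0$. Hence
$\vec x_0\in X[r_0]$, by Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{lemma}\label{lem:iso}
Assume that $\MT_1$ dualises $\MB$ at the finite level, and let $\A\in\CA$. Then
every isomorphism $e\colon\X'\to D_1(\A)$ is also an isomorphism
$\X\to D_2(\A)$.
\end{lemma}

\begin{proof}
We know that $e$ is a homeomorphism. Let $r\in R_2\cup\graph{H_2}$ be $n$-ary,
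and let $\vec x\in X^n$. We must show that $r$ holds at $\vec x$ if and only if
it holds at~$e(\vec x)$.

Suppose that $r$ holds at~$e(\vec x)$, and let $s\in S$. The map $x\mapsto x(s)$
from $\X'$ to~$\MT_1$ is structure-preserving, by the definition of~$\X'$.
Applying Lemma~\ref{lem:finite}(2) to its composite with
$e^{-1}\colon D_1(\A)\to\X'$ gives $\vec x(s)\in r$. Thus $r$ holds at~$\vec x$.

Conversely, suppose that $r$ holds at~$\vec x$. Then $\vec x\in X[r]$, by~(op)
and Lemma~\ref{lem:basic}(2), together with~\eqref{eq:graph} when $r$ is a
graph. So we can define
\[
\psi\colon D_1(\rb)\to\X'\quad\text{by}\quad\psi(f):=f\circ\vec x.
\]
This map is structure-preserving. Indeed, if $q\in R_1\cup\graph{H_1}$ holds at
a tuple $\vec g$ from~$D_1(\rb)$, then $\vec g$ is a homomorphism $\rb\to\qb$,
and so $\psi(\vec g)=\vec g\circ\vec x\in X[q]$, by Lemma~\ref{lem:basic}(1).
Now let $a\in A$. The map $f\mapsto e(\psi(f))(a)$ from $D_1(\rb)$ to~$\MT_1$ is
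structure-preserving, and it sends $(\pi_1,\dots,\pi_n)$ to~$e(\vec x)(a)$. As
$r$ holds at $(\pi_1,\dots,\pi_n)$, Lemma~\ref{lem:finite}(2) gives
$e(\vec x)(a)\in r$. Thus $r$ holds at~$e(\vec x)$.
\end{proof}

\section{The New-from-old Theorem}\label{sec:theorem}

Both parts of the theorem now follow from a single argument.

\begin{nfo}[{\cite[Theorem~8.1]{DPW:new}}]\label{thm:main}
Suppose that the alter egos $\MT_1$ and $\MT_2$ of a finite algebra $\MB$
satisfy conditions \textup{(hm)}, \textup{(op)} and~\textup{(ax)} of
Assumptions~\textup{\ref{ass}}.
\begin{enumerate}
\item The alter ego $\MT_2$ fully dualises $\MB$ at the finite level whenever
$\MT_1$ does.
\item The alter ego $\MT_2$ is standard and fully dualises $\MB$ whenever
$\MT_1$ has both of these properties.
\end{enumerate}
\end{nfo}

\begin{proof}
Assume that $\MT_1$ satisfies the hypothesis of~(1) or of~(2).

By~(hm) and Lemma~\ref{lem:finite}(1), the alter ego $\MT_2$ dualises $\MB$ at
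the finite level. So, for each $\A\in\CA$, every morphism $D_2(\A)\to\MT_2$
preserves all compatible relations, by Lemma~\ref{lem:finite}(2), and is
therefore a morphism $D_1(\A)\to\MT_1$. In case~(2), each such morphism is an
evaluation, and hence $\MT_2$ dualises~$\MB$.

Now let $\X\in\CY_2$, with $\X$ finite in case~(1). By Lemma~\ref{lem:model}, we
have $\X'\in\CY_1$. It follows that $\X'\in\CX_1$, by Lemma~\ref{lem:embed} in
case~(1) and by standardness in case~(2). The full duality for $\MT_1$ gives
$\X'\cong D_1(\A)$, where $\A:=E_1(\X')$, and this algebra is finite in
case~(1). By Lemma~\ref{lem:iso},
\[
\X\cong D_2(\A)\in\CX_2.
\]
In case~(2), this shows that $\CY_2=\CX_2$, so $\MT_2$ is standard.

In both cases, we have seen that $\eta_\A\colon\A\to E_2D_2(\A)$ is an
isomorphism. So $\varepsilon_{D_2(\A)}$ is an isomorphism,
by~\eqref{eq:triangle}, and then $\varepsilon_\X$ is an isomorphism, by
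naturality. Since $\CX_2\subseteq\CY_2$, this applies to every finite
$\X\in\CX_2$ in case~(1), and to every $\X\in\CX_2$ in case~(2).
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:basic}(3) shows that $X[r]$ is defined in $\X$ by
existentially quantifying a conjunct-atomic definition of~$\widehat r$. So $\X'$
does not depend on the chosen representation of~$\X$, and it is the structure
called $T_{21}(\X)$ in~\cite[Section~7]{DPW:new}.
\end{remark}

\end{document}
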